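\documentclass[aip,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Exact conditions for the topological change\\
of an excitable planar wave on a curved surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planar excitable wave that crosses a bump can collide with itself and split.
Simulations on a Gaussian bump have suggested that the height $h$ of the bump must exceed both the wave width and about $4.5$ times its own width $\sigma$.
Here we derive exact conditions.
On any bell-shaped surface, a thin front splits if and only if an explicit integral of the slope exceeds $\pi$ at some radius.
The same integral gives the collision position and the lifetime of the detached front.
For the Gaussian, we prove that the critical $h/\sigma$ lies between $2.55$ and $2.63$.
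On asymmetric, multipeaked or overhanging bumps, splitting requires a total positive curvature of at least $\pi$, and this constant is optimal.
Steepness is not required: surfaces of arbitrarily small slope can split the wave.
These results carry over to the FitzHugh--Nagumo equation in the thin-front limit, whatever the wave width.
In the opposite limit, a bump of fixed shape much smaller than the front thickness causes no collision.
\end{abstract}

\maketitle

\begin{quotation}
When a wave of excitation meets a hill, the parts that travel around the two flanks may meet behind it and enclose a patch of resting medium.
The wavefront then consists of two pieces.
We determine exactly which bell-shaped hills do this to a thin front.
For other shapes we find the least amount of curvature that is needed, and we show that gentle wrinkles can supply it.
The size of the hill must be compared with the thickness of the leading edge of the wave, which can be much less than the width of the whole pulse.
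\end{quotation}

\section{Introduction}

Cell membranes, cardiac walls and the cerebral cortex carry excitable waves on curved surfaces~\cite{Taniguchi,Alonso,Santos}.
Curvature affects the propagation and nucleation of such waves~\cite{Davydov,Kneer} and steers spirals~\cite{Venkatesh}.
Horibe, Hironaka, Matsushita and Fujimoto~\cite{Horibe} found numerically that it can also change the topology of a single planar wave.
On a Gaussian bump they observed collision and splitting when $h$ exceeded the wave width and $h/\sigma\gtrsim4.5$.
They attributed this to a switch of the globally shortest geodesic at $h/\sigma\approx4.25$, which follows a saddle-node bifurcation at $h/\sigma\approx3.5$.
They left asymmetric, multipeaked and overhanging surfaces as open problems.

The same geometry describes equally spaced smectic layers and expanding populations, whose caustics and cusps behind bumps have been analyzed~\cite{Kamien,Beller}.
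The closest exact result that we know is due to Mosna, Beller and Kamien~\cite{Mosna}.
They showed that on a cone with deficit angle greater than $\pi$ the layers turn back, intersect themselves and enclose further layers.
A cone can be unrolled onto a plane, whereas on a smooth bump one must decide which of several competing geodesics arrives first.
Tanaka's theorem~\cite{Tanaka} locates the cut locus when the curvature decreases along meridians, but this fails on a bump that levels off into a plane.
To our knowledge, no necessary and sufficient condition for splitting has been proved for smooth bumps.

In this study we prove such a condition for bell-shaped surfaces (Theorem~\ref{t:bell}) and evaluate it for the Gaussian (Theorem~\ref{t:gauss}).
We then remove the symmetry.
The value $\pi$ found for cones turns out to be the optimal curvature bound for all bumps (Theorem~\ref{t:curv}), whereas no slope bound survives (Theorem~\ref{t:flat}).
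Finally, we connect the geometry to the reaction--diffusion (RD) equation for large and small bumps (Theorems~\ref{t:thin} and \ref{t:small}).
All results are analytical.

\section{Method}

We use the FitzHugh--Nagumo equation as in Ref.~\onlinecite{Horibe},
\begin{equation}\label{e:fhn}
u_t=f(u)-v+D\Delta u,\qquad v_t=\alpha u-\beta v,\qquad f(u)=u(1-u)(u-a).
\end{equation}
Here $0<a<1/2$, $D>0$, $\alpha\ge0$, $\beta$ is real, and $\Delta$ is the Laplace--Beltrami operator.
The maximum principle bounds $|u|$ by the larger of its initial supremum and $2+\sup|v|$.
By Gronwall's inequality, $u$, $v$ and $v_t$ are therefore bounded on finite time intervals, independently of the surface.

Unless stated otherwise, the surface is a smooth graph $z=H(x,y)$ with
\begin{equation}\label{e:decay}
|\nabla^jH|\le C_j(1+r)^{-1-j}\quad(j\ge0),\qquad r=\sqrt{x^2+y^2}.
\end{equation}
We call it a \emph{bell} if $H=H(r)$ and $|H'(r)|/r$ is nonincreasing.
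Examples are the Gaussian $H=h\exp(-r^2/\sigma^2)$, positive sums of concentric Gaussians, and the Lorentzian $h/(1+r^2/\sigma^2)$.

A planar front of unit speed that comes from $x=-\infty$ reaches the point $p$ at time
\begin{equation}
d(p)=\lim_{X\to\infty}d_X(p),\qquad d_X(p)=\dist(p,\{x\le-X\})-X,
\end{equation}
where $\dist$ is the distance on the surface.
Projection onto the plane does not lengthen paths, and paths can be continued along lines of constant $y$.
Hence $0\le d_{X'}-d_X\le CX^{-3}$ on $\{x\ge-X\}$ for $X'>X$.
The limit therefore exists, $d\ge x$, and $d-x\to0$ uniformly as $x\to-\infty$.

The function $d$ is $1$-Lipschitz on the surface.
Taking limits of shortest paths shows that each $p$ is the endpoint of a \emph{ray}: a unit-speed curve $\gamma(s)$, $s\le0$, with $d(\gamma(s))=d(p)+s$.
Rays minimize length, so they are smooth geodesics, and limits of rays are rays.
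If a ray arrives with velocity $\xi$, the triangle inequality gives
\begin{equation}\label{e:var}
d(\exp_p\eta)\le d(p)+\langle\xi,\eta\rangle+O(|\eta|^2).
\end{equation}
Thus the derivative of $d$ along a smooth curve, wherever it exists, is the component of $\xi$ along that curve.

An \emph{island} is a bounded component of the unexcited region $\{d>t\}$.
We say that the wave \emph{splits} if an island exists at some time.
Equivalently,
\begin{equation}\label{e:island}
\max_{\overline O}d>\max_{\partial O}d\quad\text{for some bounded open set }O.
\end{equation}
This property persists under small, locally uniform changes of $d$.
Like Ref.~\onlinecite{Horibe}, we thus detect the topological change by the collision of the leading front.

\section{Result}

\subsection{Necessary and sufficient condition on a bell-shaped surface}

We first ask which bells split the wave.
Put $x=-r\cos\varphi$ and $y=r\sin\varphi$, so that the wave comes from $\varphi=0$.
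The metric is $m^2dr^2+r^2d\varphi^2$ with $m=\sqrt{1+H'^2}$.
Let $w(r)=d(r,\pi)$ be the arrival time on the rear meridian, and define
\begin{equation}\label{e:T}
T(R)=\int_R^\infty\frac{m(r)R\,dr}{r\sqrt{r^2-R^2}}
=\int_0^{\pi/2}m\Big(\frac R{\sin\psi}\Big)d\psi .
\end{equation}
This is the angle swept by a geodesic between infinity and its closest approach $r=R$.
It is continuous and tends to $\pi/2$ as $R\to0$ and as $R\to\infty$.

\begin{theorem}\label{t:bell}
On a bell, the wave splits if and only if $\max_RT(R)>\pi$.
If $\{T>\pi\}$ is a single interval $(R_1,R_2)$, two rays collide head-on at $(R_2,\pi)$.
There is then exactly one island for $w(R_2)\le t<w(R_1)$ and none at other times.
Its lifetime is
\begin{equation}\label{e:life}
w(R_1)-w(R_2)=\int_{R_1}^{R_2}\big(T(R)-\pi\big)\,dR .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to the rear meridian.}
Along a ray, $x-s$ is bounded and the displacement is at most $|s|$.
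Hence $y=O(|s|^{1/2})$, and the ray comes from the direction $\varphi=0$.
A ray that ends in $y>0$ never meets the geodesic $y=0$.
Otherwise it would cross it transversally, and reflecting its earlier part would give a ray with a corner.

A ray to $(R,\varphi)$ with $0<\varphi<\pi$ therefore sweeps exactly the angle $\varphi$.
Its Clairaut constant $L=r^2\dot\varphi$ lies in $(0,R]$, and $m^2\dot r^2=1-L^2/r^2$.
If it arrives moving inward, the swept angle is $\Phi_-$, and if it arrives moving outward, the angle is $\Phi_+$, where
\[
\Phi_-(L)=\int_R^\infty\frac{mL\,dr}{r\sqrt{r^2-L^2}},\qquad
\Phi_+(L)=\Phi_-(L)+2\int_L^R\frac{mL\,dr}{r\sqrt{r^2-L^2}} .
\]
On $[0,R]$, the function $\Phi_-$ increases strictly and continuously from $0$ to $T(R)$.

By Eq.~\eqref{e:var}, $\partial_\varphi d=L>0$ almost everywhere on each upper semicircle.
So $\{d>t\}$ meets each circle, if at all, in an arc containing $\varphi=\pi$.
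Islands thus correspond to the bounded components of $\{r\ge0:w(r)>t\}$.
Since $w\to\infty$, the wave splits exactly when $w$ fails to be nondecreasing.

\emph{Step 2: exclusion of paths over the top.}
We claim that on a bell
\begin{equation}\label{e:key}
T(R)\ge\pi\quad\Longrightarrow\quad\Phi_+(L)>\pi\ \text{ for all }0<L<R .
\end{equation}
Put $n=m-1$, $N=n(R)/R^2$ and $\ell=L/R$.
The function $n/r^2=Q/(1+\sqrt{1+Qr^2})$, with $Q=(H'/r)^2$, is nonincreasing in $r$.
Hence $n\ge Nr^2$ for $r\le R$ and $n\le Nr^2$ for $r\ge R$.

Write $m=1+n$ in $\Phi_+$.
The term $1$ contributes $\arcsin\ell+2\arccos\ell=\pi-\arcsin\ell$.
On $r<R$ the term $n$ contributes at least
\[
2NL\int_L^R\frac{r\,dr}{\sqrt{r^2-L^2}}=2NL\sqrt{R^2-L^2}.
\]
On $r>R$ it contributes
\[
\ell\Big(T(R)-\frac\pi2\Big)-L\int_R^\infty\frac nr
\Big[\frac1{\sqrt{r^2-R^2}}-\frac1{\sqrt{r^2-L^2}}\Big]dr
\ \ge\ \frac{\pi\ell}2-NL\sqrt{R^2-L^2}.
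\]
The sum is at least $\pi-\arcsin\ell+\pi\ell/2$, which exceeds $\pi$ for $0<\ell<1$.

\emph{Step 3: the sign of $w'$.}
Take a limit of rays to $(R,\varphi)$ as $\varphi\uparrow\pi$.
If $T(R)\le\pi$, any inward rays in this sequence have $L\to R$.
The limiting ray then has $\dot r\ge0$, so $w'(R)\ge0$ if the derivative exists.

If $T(R)\ge\pi$, all rays in the sequence are inward by Eq.~\eqref{e:key}, and the limit satisfies $\Phi_-(L)=\pi$.
For $T(R)>\pi$ this gives $L<R$, so $w'(R)<0$ if the derivative exists.
For $T(R)=\pi$ it gives $L=R$, so the ray meets its mirror image head-on.
Since $w$ is Lipschitz, all assertions except Eq.~\eqref{e:life} now follow from Step 1.

\emph{Step 4: the lifetime.}
Let $T(R)=\pi$.
Far out on the ray with $L=R$ we have $\varphi=O(1/r)$, and so $d=-r+o(1)$.
Adding the length of the remaining part of the ray gives
\[
w(R)=\int_R^\infty\frac{n\,r\,dr}{\sqrt{r^2-R^2}}=F(R),\qquad
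F(R):=\frac{\pi R}2+\int_R^\infty n\sqrt{1-R^2/r^2}\,dr .
\]
The second equality uses $T(R)=\pi$.
Differentiation gives $F'=\pi-T$ at every radius, and Eq.~\eqref{e:life} follows.
\end{proof}

The ``only if'' part did not use the bell property.
Therefore no axisymmetric graph splits the wave unless $\max m>2$, that is, unless its inclination exceeds $60^\circ$ somewhere.

\subsection{Critical aspect ratio of the Gaussian surface}

We next apply the criterion to the surface of Ref.~\onlinecite{Horibe}, with $k=h/\sigma$.

\begin{theorem}\label{t:gauss}
On the Gaussian, the wave splits if and only if $k>k_c$, where $k_c$ is the unique positive solution of
\begin{equation}\label{e:kc}
\max_{R>0}\int_0^{\pi/2}\sqrt{1+S}\,d\psi=\pi,\qquad
S=\frac{4k^2R^2}{\sin^2\psi}\,e^{-2R^2/\sin^2\psi}.
\end{equation}
It satisfies $2.55<k_c<2.63$.
For every $k>k_c$, exactly one island forms.
\end{theorem}

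\begin{proof}
Scale lengths so that $\sigma=1$.
The left side of Eq.~\eqref{e:kc} is $\max T$.
It increases continuously and strictly from $\pi/2$ to $\infty$ with $k$, which gives the first assertion.

Let $\langle\cdot\rangle$ denote the average over $\psi$, so that $T>\pi$ means $\langle m\rangle>2$.
Put $b=2R^2$.
In the variable $\cot\psi$, the first two moments of $S$ are Gaussian integrals:
\[
M:=\langle S\rangle=2k^2\sqrt{b/\pi}\,e^{-b},\qquad
\langle S^2\rangle=\Gamma M^2,\qquad
\Gamma=\sqrt{\frac{\pi b}2}\Big(1+\frac1{4b}\Big).
\]

\emph{Upper bound.}
The function $1/(1+\sqrt{1+S})$ is convex.
Jensen's inequality with weight $S/M$ gives
\[
\langle m-1\rangle=\Big\langle\frac S{1+\sqrt{1+S}}\Big\rangle\ge\frac M{1+\sqrt{1+\Gamma M}} .
\]
This exceeds $1$ when $M>2+\Gamma$.
Taking $b=1/2$ yields
\[
k_c^2\le\big(2+\tfrac34\sqrt\pi\big)\sqrt{\pi e/2}<6.89<2.63^2 .
\]

\emph{Lower bound.}
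Let $k=2.55$.
Then $S\le2k^2/e<5$, so $m<5/2$.
Expanding $(m-\frac32)^2(\frac52-m)(m+\frac{11}2)\ge0$ with $m^2=1+S$ and averaging gives
\[
48\big(\langle m\rangle-2\big)\le18.5M-\Gamma M^2-45.5625 .
\]
As functions of $b$, $M$ has a single maximum at $1/2$ and $\Gamma$ has a single minimum at $1/4$.
For $b\le0.4$ this gives $M<3.111$ and $\Gamma>1.25$.
For $b\ge0.4$ it gives $M<3.147$ and $\Gamma>1.288$.
In both cases $18.5M-\Gamma M^2<45.5$, so $\max T<\pi$.

\emph{Number of islands.}
In logarithmic variables, $T$ is a convolution:
\[
T(e^\theta)-\frac\pi2=\int_0^\infty n(e^{\theta+s})\,(e^{2s}-1)^{-1/2}\,ds .
\]
The function $\log H'(e^\theta)^2$ is concave in $\theta$.
Also, $\log n$ is an increasing concave function of $\log H'^2$, with derivative $(1+1/m)/2$.
Hence $n(e^\theta)$ is log-concave.
Both factors are integrable, and the kernel is unimodal.
By Ibragimov's theorem~\cite{Ibragimov}, the convolution of a log-concave density with a unimodal density is unimodal.
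Thus $\{T>\pi\}$ is an interval, and Theorem~\ref{t:bell} applies.
\end{proof}

This also identifies the mechanism.
The ray to the summit is a meridian, so $w(0)=F(0)$ and
\[
w(R_2)-w(0)=\int_0^{R_2}(\pi-T)\,dR .
\]
At $k=k_c$ we have $T\le\pi$ everywhere and $T\to\pi/2$ at the summit.
By continuity, the integral is positive for $k$ slightly above $k_c$.
The wave then splits although it reaches the summit \emph{before} the collision point.
Therefore the flank geodesics need not be globally shortest, as was proposed in Ref.~\onlinecite{Horibe}.
A thin front splits as soon as the pair $R_1,R_2$ is born.

\subsection{Curvature required on surfaces without symmetry}

We now drop the symmetry.
Let $K$ be the Gaussian curvature and $K_+=\max(K,0)$.

\begin{theorem}\label{t:curv}
Let the surface be a graph satisfying Eq.~\eqref{e:decay}, or any smooth simply connected surface that coincides with the plane $z=0$ outside a compact set.
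If the wave splits, then
\begin{equation}
\int K_+\,dA\ge\pi .
\end{equation}
The constant $\pi$ cannot be increased.
\end{theorem}

The proof applies the Gauss--Bonnet formula between minimizing geodesics, a classical device in the theory of open surfaces~\cite{SST}.

\begin{proof}
Cutting off a graph smoothly at a large radius preserves Eq.~\eqref{e:decay} with uniform constants.
It changes $\int K_+dA$, and $d$ on bounded sets, by arbitrarily little.
By Eq.~\eqref{e:island}, it suffices to treat surfaces that are flat outside a compact set.
Then $d=d_X$ beyond a line $x=-X$ in the flat region, and an island contains a local maximum $p$ of $d$.

Let $\Xi$ be the set of unit directions at $p$ of shortest paths to this line.
By the first variation formula~\cite{BBI}, the one-sided derivative of $d$ in a direction $\eta$ is $-\max_{\xi\in\Xi}\langle\xi,\eta\rangle$.
This is never positive, so $\Xi$ lies in no open half-plane.

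The shortest paths meet the line at right angles and are disjoint except at $p$.
The two whose endpoints have extreme $y$ bound a geodesic triangle together with the line.
This triangle contains all the other shortest paths, so its interior angle $\theta$ at $p$ contains $\Xi$.
Hence $\theta\ge\pi$.
The integral of $K$ over the triangle is $\theta+\pi/2+\pi/2-\pi\ge\pi$.

For optimality, take a smoothed cone with $H'=-s\chi_1(r)\chi_2(r/\rho)$ and $s>\sqrt3$.
Here $\chi_1$ is smooth and concave, equals $r$ near $0$, and equals $1$ for $r\ge2$.
The function $\chi_2$ is a nonincreasing cutoff equal to $1$ on $[0,1]$.
This surface is a bell, and $T(2)\to\frac\pi2\sqrt{1+s^2}>\pi$ as $\rho\to\infty$.
It therefore splits the wave for large $\rho$.
The curvature inside radius $r$ is $2\pi(1-1/m(r))$.
Hence $\int K_+dA=2\pi(1-1/\sqrt{1+s^2})$, which tends to $\pi$ as $s\downarrow\sqrt3$.
\end{proof}

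As an example, take $H=h\exp(-x^2/\sigma_1^2-y^2/\sigma_2^2)$.
The region $K>0$ is an ellipse on which $H$ is strictly concave.
The gradient maps it injectively into a strip of half-width $s=\sqrt{2/e}\,h/\max(\sigma_1,\sigma_2)$.
The corresponding unit normals cover a solid angle less than $4\arctan s$.
Therefore no planar front splits when $h\le\sqrt{e/2}\,\max(\sigma_1,\sigma_2)$, whatever its direction of incidence.

\subsection{Topological change on surfaces of arbitrarily small slope}

By contrast, the $60^\circ$ bound has no analogue without symmetry.

\begin{theorem}\label{t:flat}
For every $s>0$ there is a smooth, compactly supported $H$ with $|\nabla H|\le s$ on which the wave splits.
\end{theorem}

We prescribe a wave whose two halves turn slowly toward each other over many length scales.
We then realize its slightly reduced speed by fine wrinkles.
The use of wrinkles to add length is due to Nash and Kuiper~\cite{Nash,Kuiper}.

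\begin{proof}
Gradients and line integrals in this proof are Euclidean.
Let $\Lambda(q)$ be the mean of $\sqrt{1+q^2\cos^2\theta}$ over $\theta$.
Choose $0<\delta<1/2$ with $(1+\delta)/(1-\delta)<\Lambda(s/2)$.

\emph{Step 1: the prescribed arrival time.}
Since $\int dr/r$ diverges, for large $\rho$ there is a smooth $\vartheta(r)\in[0,\pi/2]$ with $|r\vartheta'|\le\delta$ that equals $\pi/2$ for $r\le1$ and $0$ for $r\ge\rho$.
Take a smooth radial $\chi\ge0$, supported in $r<1$, with $\chi(0)>0$ and $|\nabla\chi|\le\delta$.
Put
\[
P_0=x\cos\vartheta(r)-|y|\sin\vartheta(r)+\chi(r).
\]
Off the axis $y=0$ we have $1-\delta\le|\nabla P_0|\le1+\delta$, and $P_0=x$ for $r\ge\rho$.

Let $G$ be smooth with $1\le G'\le1/(1-\delta)$.
We require $G(t)=t$ for $t\le-\rho-2$ and $G'(t)=1/(1-\delta)$ for $|t|\le\rho+1$.
Set $P=G(P_0)$ and $X=\rho+3$.
By symmetry, $\nu=|\nabla P|$ extends continuously to the axis.
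It satisfies $1\le\nu<\Lambda(s/2)$, and
\begin{equation}\label{e:gap}
P\le G(0)<P(0,0)\quad\text{on the circle }r=1 .
\end{equation}

The function $P$ is smooth on the closed half-plane $y\ge0$, with $P_y\le0$ on its boundary.
Hence a curve of steepest descent from a point $p$ with $r=1$ and $y\ne0$ never meets the axis.
It reaches the level $P=-X$, which is the line $x=-X$.
The integral of $\nu$ along it is $P(p)+X$.
All these curves lie in the disk $\mathcal D$ of radius $P(0,0)+X+2$ about the origin.

\emph{Step 2: the wrinkles.}
Fix a small $\eta>0$, and select finitely many of these curves whose starting points are $\eta$-dense in the circle.
Mollify $P$ to a function $\tilde P$ with $|\tilde P-P|\le\eta$ and $|\nabla\tilde P|\le\nu+\eta$ on $\mathcal D$, and with nonzero derivative along the selected curves.

Choose a smooth, compactly supported $q$ with $0\le q\le s/2$, vanishing for $x\le-X$, such that $|\Lambda(q)-\nu|\le\eta$ on $\mathcal D$.
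Multiply $q$ by a cutoff that vanishes where $|\nabla\tilde P|\le1/4$ and equals $1$ where $|\nabla\tilde P|\ge1/2$.
Since $\Lambda\ge1$, the new $q$ satisfies
\[
\Lambda(q)\le\nu+\eta,\qquad|\nabla\tilde P|\le(1+2\eta)\Lambda(q)\qquad\text{on }\mathcal D .
\]
For large $N$ define
\[
H=\frac{q\sin(N\tilde P)}{N|\nabla\tilde P|},\qquad\text{so that}\quad
\nabla H=q\cos(N\tilde P)\frac{\nabla\tilde P}{|\nabla\tilde P|}+O(1/N).
\]
Then $|\nabla H|\le s$, and $d=d_X$ on $x\ge-X$.

\emph{Step 3: the actual arrival time.}
The surface length of a selected curve is at most $\int\{1+q^2\cos^2(N\tilde P)\}^{1/2}+O(1/N)$.
This tends to $\int\Lambda(q)\le P(p)+X+O(\eta)$ as $N\to\infty$.
Hence $d\le G(0)+O(\eta)$ on the circle $r=1$ for large $N$.

For a lower bound, let $Z(q,\theta)$ be the function, periodic in $\theta$, with $Z(q,0)=0$ and
$Z_\theta=\sqrt{1+q^2\cos^2\theta}/\Lambda(q)-1$.
Then $\Psi=\tilde P+Z(q,N\tilde P)/N$ satisfies
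\[
\nabla\Psi=\sqrt{1+q^2\cos^2(N\tilde P)}\;\nabla\tilde P/\Lambda(q)+O(1/N).
\]
For large $N$ and every vector $\xi$, it follows that on $\mathcal D$
\[
|\nabla\Psi\cdot\xi|\le(1+3\eta)\sqrt{|\xi|^2+(\nabla H\cdot\xi)^2}.
\]
Thus a path in $\mathcal D$ from $x=-X$ to the origin has surface length at least $P(0,0)+X-O(\eta)$.
A path that leaves $\mathcal D$ is longer still.
Hence $d(0,0)\ge P(0,0)-O(\eta)$.
For small $\eta$, Eq.~\eqref{e:gap} gives Eq.~\eqref{e:island} with $O$ the unit disk.
\end{proof}

\subsection{A thin excitable front follows the isochrones through the collision}

To transfer these results to the RD system, we take the usual limit of a thin front and a slow inhibitor.
In Eq.~\eqref{e:fhn}, set $D=\varepsilon^2$, replace $(\alpha,\beta)$ by $(\varepsilon\alpha,\varepsilon\beta)$, and measure time in units of $1/\varepsilon$:
\begin{equation}\label{e:eps}
\varepsilon u_t=\varepsilon^2\Delta u+f(u)-v,\qquad v_t=\alpha u-\beta v .
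\end{equation}
The front thickness is of order $\varepsilon$.
The wave width is set by $\alpha$ and $\beta$, which remain arbitrary.

We launch the wave from an upstream isochrone $d=d_0$.
Initially $v=0$, and $u$ is continuous with $0\le u\le1$, $u=1$ on $\{d\le d_0\}$ and $u=0$ on $\{d\ge d_0+\varepsilon\}$.
Put $c=(1-2a)/\sqrt2$ and $\tau=(d-d_0)_+/c$.

\begin{theorem}\label{t:thin}
For every $t_{\max}$ there is a $t_*>0$ with the following property.
For each $\kappa>0$ and all sufficiently small $\varepsilon$, at all points with $d\ge d_0$ and all times $0\le t\le t_{\max}$,
\[
|u|\le\kappa\ \text{ if }\ t\le\tau-\kappa,\qquad
u\ge3/4\ \text{ if }\ \tau+\kappa\le t\le\tau+t_* .
\]
\end{theorem}

Limits of this kind are known in flat space~\cite{Chen,Soravia}.
We give a proof on the surface, using traveling-front barriers in the manner of Fife and McLeod~\cite{Fife}.

For small $|b|\le b_*$, the equation $f(u)=b$ has roots $u_-(b)<u_m(b)<u_+(b)$.
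Both $u_\pm$ are strictly decreasing, and $u_-(b)=O(b)$.
The profile
\[
U_b(z)=u_-+\frac{u_+-u_-}{1+e^{(u_+-u_-)z/\sqrt2}}
\]
solves $U_b''+c_bU_b'+f(U_b)=b$.
Its speed $c_b=(u_-+u_+-2u_m)/\sqrt2=c+O(b)$ decreases with $b$.
We take $b_*$ so small that $0<c_b<1$ and $u_+(b_*)>4/5$.

Let $B(\varrho)$ be the geodesic ball of radius $\varrho$ about a point $p$.
All radii below are less than half the injectivity radius, which is positive by Eq.~\eqref{e:decay}.
The bounds on $u$, $v$ and $v_t$ from Sec.~II hold uniformly in $\varepsilon$.
We write $|v_t|\le C_1$ for $t\le t_{\max}+1$.

\begin{lemma}
Fix $b$, $\mu>0$, $\delta>0$ and $\varrho>\eta>0$.
On a time interval $[t_0,t_0+\delta]$ the following hold as $\varepsilon\to0$, uniformly in $p$ and $t_0$.

(i) If $v\le b-\mu$ on $B(\varrho+\delta)$ and $u(t_0)\ge u_+(b)$ on $B(\varrho)$, then $u\ge u_+(b)-o(1)$ on $B(\varrho+c_b(t-t_0)-\eta)$.

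(ii) If $v\ge b+\mu$ and $u(t_0)\le u_-(b)$ on $B(\varrho)$, where $\varrho\ge c_b\delta+\eta$, then $u(p,t)\le u_-(b)+o(1)$.

(iii) If $v\le b-\mu$ and $u(t_0)\ge u_-(b)$ on $B(\varrho)$, then $u(p,t)\ge u_-(b)$.
\end{lemma}

\begin{proof}
Choose $z_0>0$ so that $f$ decreases below $U_b(z_0)$ and above $U_b(-z_0)$.
Let $\omega$ be smooth, convex and unbounded, with $\omega=0$ for $z\le z_0$ and $\omega'+\omega''\le\mu/2$.
Then $W_1=U_b-\omega(z)$ and $W_2=U_b+\omega(-z)$ have bounded derivatives, and
\[
W_1''+c_bW_1'+f(W_1)\ge b-\mu/2,\qquad W_2''+c_bW_2'+f(W_2)\le b+\mu/2 .
\]
Let $\rho$ be the distance from $p$, smoothed inside $B(\eta/4)$ with values at most $\eta/4$ there.
The three barriers are
\begin{gather*}
W_1\Big(\frac{\rho-\varrho+\eta/2-c_b(t-t_0)}\varepsilon\Big),\qquad
W_2\Big(\frac{\varrho-\rho-\eta/2-c_b(t-t_0)}\varepsilon\Big),\\
u_-(b)-\omega\Big(\frac{\rho-\varrho/2}\varepsilon\Big).
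\end{gather*}
Insert them in $\varepsilon u_t-\varepsilon^2\Delta u-f(u)+v$, with $v$ regarded as given.
The term containing $\Delta\rho$ is $O(\varepsilon)$.
Where $\rho$ was smoothed, the derivatives of the profiles are exponentially small.
The result is at most $-\mu/2+o(1)$ for the first and third barriers, and at least $\mu/2-o(1)$ for the second.

On the boundary of the relevant ball, the barriers tend to $-\infty$, $+\infty$ and $-\infty$, respectively.
The first also tends to $-\infty$ outside $B(\varrho)$ at time $t_0$.
Since $u$ is bounded, the scalar comparison principle gives all three claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:thin}]
Fix a small step $\delta$ and put $t_j=j\delta$.
The constants below are independent of $\delta$, and $\varepsilon$ is taken small after $\delta$ is fixed.

\emph{Rest ahead of the front.}
Define
\[
b_0=2C_1\delta,\quad b_{j+1}=(1+C_2\delta)b_j,\qquad
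X_0=\delta,\quad X_{j+1}=X_j+c_{-b_j}\delta+\delta^2 .
\]
Then $b_j=O(\delta)$ and $X_j=ct_j+O(\delta)$ for bounded $t_j$.
We claim that on $E_j=\{d-d_0\ge X_j\}$, up to time $t_j$,
\[
u_-(b_j)\le u\le u_-(-b_j),\qquad|v|\le b_j-2C_1\delta .
\]
This holds for $j=0$.
If it holds for $j$, then $|v|\le b_j-C_1\delta$ on $E_j$ during the next step.
Parts (ii) and (iii), with $\eta=\delta^2$, give $u_-(b_j)\le u\le u_-(-b_j)+o(1)$ on $E_{j+1}$.
There $|v_t|\le C_2b_j$ for a suitable $C_2>0$, which proves the claim for $j+1$.

Since $\delta$ is arbitrary, $u$ and $v$ tend to $0$ uniformly on $\{t\le\tau-\kappa\}$ for every $\kappa>0$.
This proves the first assertion and also gives
\begin{equation}\label{e:v}
|v|\le C_1(t-\tau)_++o(1).
\end{equation}

\emph{Arrival of the front.}
Parametrize a ray $\gamma$ ending at the given point $p$ by $s=d-d_0$.
Starting from $s_0=-\delta$, define new sequences by
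\[
\ell_j=ct_j-s_j,\qquad b_j=8C_1(\ell_j+\delta)/c,\qquad s_{j+1}=s_j+c_{b_j}\delta-\delta^2 .
\]
Then $0<\ell_{j+1}-\ell_j\le C\delta(\ell_j+\delta)$.
So $\ell_j$ and $b_j$ increase and remain $O(\delta)$.

We claim that $u(t_j)\ge u_+(b_j)$ on the $\delta$-ball about $\gamma(s_j)$, as long as $s_j\le c\tau(p)$.
This holds for $j=0$.
During step $j$ we have $t-\tau\le(\ell_j+3\delta)/c$ on the concentric $2\delta$-ball.
By Eq.~\eqref{e:v}, $v\le b_j/2$ there.
Part (i), with $\varrho=\delta$ and $\eta=\delta^2$, now gives the claim for $j+1$.

At the last such $j$ we have $t_j=\tau(p)+O(\delta)$, and $p$ is within $\delta-\delta^2$ of $\gamma(s_j)$.
Apply (i) once more, with $b=b_*$ and duration $2t_*$.
By Eq.~\eqref{e:v}, its hypothesis on $v$ holds for a small $t_*$ independent of $\delta$.
Hence $u(p,t)\ge3/4$ for $t_j\le t\le t_j+2t_*$, which proves the second assertion.
\end{proof}

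Suppose that the geometric wave has an island $O$ at a level above $d_0$.
Just after the front has reached $\partial O$, Theorem~\ref{t:thin} gives $u\ge3/4$ on all of $\partial O$, while $|u|\le\kappa$ at a point inside.
The RD wave has thus enclosed a resting patch.

Conversely, suppose that the geometric wave does not split.
Consider a bounded component of the set where $u$ has not reached $1/2$ by a time $t<t_{\max}$.
We have $\tau\le t+\kappa$ on its boundary, and hence inside it, because Eq.~\eqref{e:island} fails.
All its points are then excited by time $t+2\kappa$, so its lifetime tends to zero with $\varepsilon$.

Therefore $k_c$ is the threshold of the RD system on the Gaussian in the thin-front limit.
This holds for every $\alpha$ and $\beta$, including $\alpha=0$, where the wave is infinitely wide.
The bump need not be taller than the wave width.

\subsection{Absence of collision on bumps much smaller than the front thickness}

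A size condition does remain.
To show this, we fix all parameters in Eq.~\eqref{e:fhn} and shrink the surface to $z=\lambda H(x/\lambda,y/\lambda)$.
We take smooth initial data that depend only on $x$ and have compact support in $x<0$.
Let $\bar u(x,t)$ be the activator of the corresponding solution on the plane.

\begin{theorem}\label{t:small}
Let $H$ be axisymmetric or compactly supported.
Suppose that $\bar u_x\ne0$ wherever $\bar u=1/2$, for $0\le t\le t_{\max}$.
Fix a bounded region.
For all sufficiently small $\lambda$ and all $0\le t\le t_{\max}$, the contour $u=1/2$ has no critical point of $u$ and no closed loop in that region.
\end{theorem}

\begin{proof}
The unscaled surface has global isothermal coordinates $\zeta=(\zeta_1,\zeta_2)$, with metric $\Omega(\zeta)|d\zeta|^2$, such that $\Omega\to1$ at infinity and $\zeta-(x,y)$ is bounded.
In the axisymmetric case, keep the polar angle and take $|\zeta|=r\exp\{-\int_r^\infty(m(s)-1)\,ds/s\}$.
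In the compactly supported case, the end of the surface is conformally a punctured disk.
Uniformization then maps the surface onto $\mathbb C$, and we normalize the map at infinity.

On the scaled surface, $\zeta=(x,y)+O(\lambda)$ and
\begin{equation}\label{e:iso}
D\Delta_\zeta u=\Omega(\zeta/\lambda)\,\big(u_t-f(u)+v\big).
\end{equation}
The derivative $u_t$ solves $(u_t)_t=D\Delta u_t+f'(u)u_t-v_t$.
Its initial value is bounded uniformly in $\lambda$, by Eq.~\eqref{e:decay} and the position of the data.
The maximum principle therefore bounds $u_t$, and hence $\Delta_\zeta u$, uniformly.
Interior elliptic estimates~\cite{GT} then bound $u(\cdot,t)$ in $C^{1,1/2}$.

Along subsequences, $u$, $\nabla_\zeta u$ and $v$ thus converge locally uniformly in $(\zeta,t)$ as $\lambda\to0$.
Since $\Omega(\zeta/\lambda)\to1$ boundedly for $\zeta\ne0$, Eq.~\eqref{e:iso} shows that each limit is a bounded solution of the flat problem.
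By uniqueness, $u\to\bar u$.
For small $\lambda$ we conclude that $\partial u/\partial\zeta_1\ne0$ on the contour within the region.
This excludes critical points.
It also excludes loops, because a loop has a tangent parallel to the $\zeta_1$ axis.
\end{proof}

\section{Discussion}

\subsection{Summary of results}

For a thin front on a bell, the topological change occurs exactly when $\max T>\pi$.
On the Gaussian this gives $k_c=2.6$ to two significant figures, together with the collision radius and the lifetime of the island.
Without symmetry, a total positive curvature of $\pi$ is necessary and this bound is optimal, whereas a large slope is unnecessary.
For a fixed Gaussian shape with $k>k_c$, the RD wave collides with itself in the thin-front limit, and does not when the bump is much smaller than the front thickness.

\subsection{Model limitation and future problems}

Our threshold is lower than the values reported in Ref.~\onlinecite{Horibe}.
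Their RD value $4.5$ was obtained at a finite front thickness, with $\sqrt{2D}\approx0.045$ and, for example, $\sigma=0.4$.
Our limit theorems do not predict the threshold at those parameters.
Their saddle-node value $3.5$, however, is purely geometric and should equal $k_c$ for the surface as printed.
It is incompatible with Theorem~\ref{t:gauss}, and we have not identified the cause of the difference.

The crossover between Theorems~\ref{t:thin} and \ref{t:small} remains open, as does the limit of large bumps at fixed kinetics.
We have followed only the leading front, not the wave back.
Outside the class of bells, we have a necessary condition and examples but no explicit exact criterion.
Closed surfaces are not covered.

\subsection{Potential functional significance}

In media with slow recovery, the leading edge of a pulse is much thinner than the pulse itself.
Our results suggest that surface structures between these two scales can already break a wavefront.
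They also suggest that the steepness of a tissue is not enough to predict such breaks.
Suitably arranged shallow wrinkles can cause them, provided that the front is sufficiently thin compared with the wrinkles.

\end{document}
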